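\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CX}{\mathcal X}
\newcommand{\CL}{\mathcal L}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CU}{\mathcal U}
\newcommand{\CT}{\mathcal T}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\Pp}{\mathbf P^{\perp}}
\newcommand{\D}{\mathsf D}
\newcommand{\cc}{\mathsf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\dot\Delta}
\newcommand{\ls}{\lesssim}
\newcommand{\jv}{\langle v\rangle}
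\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp decay toward time-periodic solutions of the VPB system]
{Sharp decay toward time-periodic solutions of the Vlasov-Poisson-Boltzmann system with hard potentials in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov-Poisson-Boltzmann system in $\R^3$ driven by a time-periodic force of small size $\delta$ which need not be a gradient. For hard spheres, Duan, Ni and Yang constructed a periodic solution and showed that $L^p$ perturbations decay in $\dot H^s$ at the rate of the heat equation when $\frac32<p\le2$ and $s<1$. We prove existence and stability for all cutoff hard potentials $0\le\gamma\le1$, with one derivative less, and we obtain the heat rate for all $1\le p\le2$ and $-3(\frac1p-\frac12)<s\le\frac32-C\delta$. We then show that this range is optimal up to the value of $C$. For an explicit stationary force of size $\delta$ and arbitrarily small Schwartz perturbations, the rate is bounded from below by the heat rate, and it is slower by a power of $t$ as soon as $s>\frac32-c\delta$.
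\end{abstract}

\subjclass[2020]{35Q20, 35Q83, 35B10, 35B35, 35B40}
\keywords{Vlasov-Poisson-Boltzmann system, time-periodic solution, hard potentials, optimal decay}
\maketitle

\section{Introduction}

\subsection{Problem}
Consider charged particles in $\R^3$ which move against a uniform background and feel a prescribed force $E(t,x)$. Their distribution $F(t,x,v)$ obeys the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{VPB}
\partial_tF+v\cdot\nabla_xF+(\nabla_x\phi+E)\cdot\nabla_vF=Q(F,F),\qquad \Delta_x\phi=\int_{\R^3}F\dd v-1.
\end{equation}
We take a hard potential with Grad's angular cutoff:
\[
Q(F,G)=\int_{\R^3}\!\int_{\mathbb S^2}|v-v_*|^\gamma q\Big(\frac{v-v_*}{|v-v_*|}\cdot\omega\Big)\big(F(v')G(v_*')-F(v)G(v_*)\big)\dd\omega\dd v_*.
\]
Here $v-v'=v_*'-v_*=[(v-v_*)\cdot\omega]\omega$, $0\le\gamma\le1$, and $q$ is even with $0<q(z)\le C|z|$ almost everywhere. Hard spheres correspond to $\gamma=1$ and $q(z)=|z|$.

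When $E$ is small and $T$-periodic in time, one looks for a $T$-periodic solution near the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and asks how fast it attracts other solutions. For a perturbation which starts in $L^p$ and is measured in $\dot H^s$, the benchmark is the \emph{heat rate}
\begin{equation}\label{heat}
(1+t)^{-\frac s2-\frac32(\frac1p-\frac12)},\qquad 1\le p\le2,\quad s>s_p:=-3\Big(\frac1p-\frac12\Big).
\end{equation}
The purpose of this paper is to find the range of $(p,s)$ in which \eqref{heat} holds.

\subsection{Previous works}
For $E=0$, the theory of \eqref{VPB} near $M$ goes back to Guo \cite{Guo}. Decay rates in the whole space were found by Duan-Strain \cite{DS}, and the spectrum of the linearized system was analyzed by Li-Yang-Zhong \cite{LYZ}. Perturbations with polynomial velocity tails were treated by Gualdani-Mischler-Mouhot \cite{GMM}, Cao \cite{Cao} and Cao-Deng-Li \cite{CDL}.

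The construction of periodic solutions from a stability estimate is due to Serrin \cite{Serrin}. In $\R^3$ such solutions are expected to decay only like $|x|^{-1}$, so their interaction with a perturbation is as strong as diffusion. Yamazaki \cite{Yam} dealt with this for the incompressible Navier-Stokes equations; see \cite{COT,Tsuda} for related results on stationary flows. Deguchi \cite{Deg} used the space $\dot B^{1/2}_{2,\infty}$ for the Navier-Stokes-Fourier system. He proved \eqref{heat} for $1\le p\le2$ and $|s|\le\frac32-\eps$, under a smallness condition depending on $\eps$.

For the Boltzmann equation, periodic source terms were studied by Ukai \cite{Ukai} and, for soft potentials, by Lei-Liu-Zhang-Zhao \cite{LLZZ}. A force is harder to handle than a source because it differentiates in $v$. Duan-Ukai-Yang-Zhao \cite{DUYZ} treated periodic forces in dimensions at least five. Duan-Ni \cite{DN} reached dimension three for hard spheres, with \eqref{heat} for $1<p\le2$ and $s<1$. They left open the range $1\le s<\frac32$ and all exponents $\gamma<1$. For the linear Fokker-Planck equation, Duan-Li-Ni-Zhang \cite{DLNZ} obtained $\frac32<p\le2$ and $s<\frac32$.

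The work closest to ours is that of Duan, Ni and Yang \cite{DNY} on \eqref{VPB}. For hard spheres and $E$ small in $\mathcal C(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)$, $N\ge4$, they constructed the periodic solution and proved \eqref{heat} for
\[
\tfrac32<p\le2,\qquad -\tfrac12+\eps\le s\le1-\eps .
\]
They mention other potentials as a possible extension, without carrying it out.

\subsection{Main results}
Write $F=M+g$ and set
\[
\rho_g=\int g\dd v,\quad b_g=\int vg\dd v,\quad \cc_g=\frac16\int(|v|^2-3)g\dd v,\quad e_g=\nabla_x\Delta_x^{-1}\rho_g .
\]
The macroscopic and microscopic parts of $g$ are $\bP g=\{\rho_g+b_g\cdot v+\cc_g(|v|^2-3)\}M$ and $\Pp g=g-\bP g$. With $\CL g=Q(M,g)+Q(g,M)$, the system \eqref{VPB} becomes
\begin{equation}\label{eq}
\partial_tg=\CB g+E\cdot vM-(E+e_g)\cdot\nabla_vg+Q(g,g),\qquad \CB g:=-v\cdot\nabla_xg+e_g\cdot vM+\CL g.
\end{equation}
Solutions are measured with a velocity weight $w_0$, and differences of solutions with a weight $w_1$. \emph{All our results hold for every integer $N\ge3$ and in each of the following two cases:}
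\begin{itemize}
\item[(G)] $\gamma=1$ and $w_0=w_1=M^{-1/2}$;
\item[(P)] $0\le\gamma\le1$, $w_0=\jv^k$ and $w_1=\jv^{k-2}$, where $k\ge k_0$ and $k_0$ depends only on the collision kernel.
\end{itemize}
Here $\jv=(1+|v|^2)^{1/2}$. The $\dot B^s_{2,\infty}$ and $\dot H^s$ norms of a function of $(x,v)$ are those of an $L^2_v$-valued function of $x$. For a time interval $J$ we put
\begin{align*}
\|g\|_{\CE^{s,n}}&=\|(w_0g,e_g)\|_{\dot B^s_{2,\infty}\cap\dot H^n}+\|w_0\Pp g\|_{H^n_{x,v}},\qquad
\|E\|_*=\|E\|_{L^\infty(\R;\dot B^{-3/2}_{2,\infty}\cap\dot H^N)},\\
\|g\|_{\CX(J)}&=\sup_{t\in J}\Big(\|g(t)\|_{\CE^{1/2,N}}+\|\jv^{\gamma/2}w_0\Pp g\|_{L^2(J\cap[t-1,t];H^N_{x,v})}\Big).
\end{align*}
By a solution on $J$ we mean a weakly continuous distributional solution with finite $\CX(J)$ norm.

We begin with the Cauchy problem, for which $E$ need not be periodic.

\begin{thm}\label{Th1}
There are $\delta_0,C_0>0$ such that, if $\delta:=\|g_0\|_{\CE^{1/2,N}}+\|E\|_*\le\delta_0$, then \eqref{eq} has a solution on $[0,\infty)$ with $g(0)=g_0$ and $\|g\|_{\CX}\le C_0\delta$. It is unique among solutions with $\|g\|_{\CX}\le C_0\delta_0$. If $M+g_0\ge0$, then $M+g\ge0$.
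\end{thm}

\begin{thm}\label{Th2}
There is $C_1>0$ with the following property. Let $0<\eps\le\frac14$, and let $g^{(1)},g^{(2)}$ solve \eqref{eq} on $[0,\infty)$ with
\[
\|E\|_*+\|g^{(1)}\|_{\CX}+\|g^{(2)}\|_{\CX}\le\eps/C_1 .
\]
Then, whenever $-\frac32\le s_0\le s\le\frac32-\eps$, the difference $h=g^{(1)}-g^{(2)}$ satisfies
\begin{equation}\label{stab}
\|(w_1h,e_h)(t)\|_{\dot B^s_{2,\infty}\cap\dot H^{N-1}}\le C_1(1+t)^{-\frac{s-s_0}2}\|h(0)\|_{\CE^{s_0,N-1}} .
\end{equation}
If $s_0\le\frac12$, then also $\|w_1\Pp h(t)\|_{H^{N-1}_{x,v}}\le C_1(1+t)^{-\frac{1-s_0}2}\|h(0)\|_{\CE^{s_0,N-1}}$.
\end{thm}

Our main result on the time-periodic problem is the following.

\begin{thm}\label{Th3}
There are $\delta_1,C_2>0$, independent of $T$, such that the following holds whenever $E$ is $T$-periodic and $\|E\|_*\le\delta$ with $0<\delta\le\delta_1$.
\begin{itemize}
\item (Existence) Equation \eqref{eq} has a $T$-periodic solution $g_T$ with $M+g_T\ge0$ and $\|g_T\|_{\CX(\R)}\le C_0\delta$. It is the only solution on $\R$, periodic or not, of norm at most $C_0\delta_1$. It is stationary if $E$ is.
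\item (Stability) Let $g$ be the solution with datum $\|g_0\|_{\CE^{1/2,N}}\le\delta$, and let $h=g-g_T$. For all $1\le p\le2$ and $s_p<s\le N-1$,
\begin{align}\label{decay}
\|(w_1h,e_h)(t)\|_{\dot H^s}\le{}&C(1+t)^{-\frac12\min\{s,\frac32-C_2\delta\}-\frac32(\frac1p-\frac12)}\nonumber\\
&\times\big(\|w_0h(0)\|_{L^2_v(L^p)}+\|e_h(0)\|_{L^p}+\|h(0)\|_{\CE^{1/2,N-1}}\big),
\end{align}
where $C=C(p,s,\delta)$ is independent of $t$ and $g_0$.
\end{itemize}
\end{thm}

One might hope to remove $C_2\delta$ from \eqref{decay}, or to prove the heat rate for all $s$. Neither is possible. Define a real, smooth, divergence-free field $E_0\in\dot B^{-3/2}_{2,\infty}\cap H^\infty$ by
\[
\widehat{E_0}(\xi)=\frac{i\xi_1}{|\xi|}e^{-|\xi|^2}\Big(\be-\frac{\xi_1\xi}{|\xi|^2}\Big),\qquad\be=(1,0,0).
\]

\begin{thm}\label{Th4}
Let $-\frac32\le s_0<0$. There are $c_3,C_3,\delta_3>0$ and $h_0\in\CE^{s_0,N}$ with $\rho_{h_0}=0$, where $h_0$ is a Schwartz function if $s_0=-\frac32$, such that the following holds for $0<\zeta\le\delta\le\delta_3$. Let $g_{\rm s}$ be the stationary solution for $E=\delta E_0$, and let $g$ be the solution with datum $g_{\rm s}+\zeta h_0$. Then $M+g\ge0$ and, with $s_*=\frac32-c_3\delta$, for every $s\in[s_0,N-1]$
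\begin{equation}\label{lower}
\liminf_{\tau\to\infty}\ \tau^{\frac12(\min\{s,\,s_*+C_3\delta(s-s_*)\}-s_0)}\sup_{\tau\le t\le2\tau}\|b_g(t)-b_{g_{\rm s}}\|_{\dot B^s_{2,\infty}}>0 .
\end{equation}
\end{thm}

\begin{rem}
Since $\dot H^s\subset\dot B^s_{2,\infty}$, the bound \eqref{lower} has three consequences. The heat rate cannot be improved. It fails by a power of $t$ for every $s>\frac32-c_3\delta$, so the linear dependence on $\eps$ of the smallness condition in Theorem \ref{Th2} is necessary. For larger $s$, the exponent in \eqref{decay} is correct up to $O(\delta)$.
\end{rem}

\begin{rem}
An integrable perturbation with non-zero total charge has its field in $\dot B^{-1/2}_{2,\infty}$. Theorem \ref{Th2} with $s_0=-\frac12$ then gives the $L^2$ rate $(1+t)^{-1/4}$ known for $E=0$ from \cite{DS}. This endpoint is excluded in \cite{DNY}.
\end{rem}

\begin{rem}
In case {\rm(G)}, $w_0g$ is the unknown $f$ of \cite{DNY}. Our norms of the data and of the force are dominated by the ones used there, and the left side of \eqref{decay} is the same. Our Besov norm takes the supremum over frequencies outside the $L^2_v$ norm. We neither assume nor propagate the additional weight $\jv f$ of \cite{DNY}.
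\end{rem}

\subsection{Our contributions and beyond}
\begin{itemize}
\item The range $p>\frac32$, $s<1$ of \cite{DNY} is enlarged to $p\ge1$, $s\le\frac32-C\delta$, and $N\ge4$ is lowered to $N\ge3$.
\item The threshold is shown to lie below $\frac32$ by an amount exactly of order $\delta$. We know of no earlier result of this kind for the kinetic or fluid problems cited above.
\item All cutoff hard potentials are covered, Maxwell molecules included, and the data need only polynomial tails.
\end{itemize}
Soft potentials are not treated here. Also, $E_0$ is not integrable, and we do not know whether the loss of order $\delta$ occurs for integrable forces.

\subsection{Strategies in our proofs}
We keep Serrin's scheme and the low-frequency space of \cite{Deg,DN,DNY}. The removal of $b\cdot\nabla_x\phi$ from the energy equation by a time derivative is taken from \cite[Section 3.2]{DNY}. The further ingredients are these.
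\begin{itemize}
\item For $\gamma<1$ the force term is not controlled by the dissipation in $L^2(M^{-1})$. We work in $L^2(\mu^{-1})$ with $\mu=M+\eta\jv^{-2k}$. For small $\eta$, the operator $\CL$ is coercive there and $\bP$ is almost orthogonal, so the usual energy method applies. The smallness of the gain term at large velocities is the mechanism of \cite{GMM}. Weights joining a Gaussian to a polynomial were used for boundary problems in \cite{CM}.
\item To reach $p=1$ we need a Duhamel bound for microscopic sources that is $L^1$ rather than $L^2$ in time, and we need the div-curl structure of the field terms.
\item The restriction $s<1$ comes from the velocity derivatives. Their $L^2_{x,v}$ norm is driven by $\|\nabla_xh\|_{L^2}$. We estimate them on unit cubes instead, and sum over the cubes in $\ell^4$. The source is then $\|\nabla_xh\|_{L^4}$, which decays fast enough.
\item For Theorem \ref{Th4}, a time average of the momentum solves the stationary Navier-Stokes equations linearized at a flow $\delta V_0$ of degree $-1$, up to small errors. Its value at the origin grows by a factor $1+c\delta$ from each dyadic scale to the next.
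\end{itemize}

\subsection{Outline of this paper}
Section \ref{sec2} contains the linear estimates. Theorems \ref{Th1}--\ref{Th4} are proved in Sections \ref{sec3}--\ref{sec6}, in this order. The collision estimates are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
Unless otherwise stated, constants depend only on $N$, $k$ and the collision kernel. In particular they do not depend on $\eps$, $s_0$, $\delta$ or time. We write $\CL=-\nu+K$, where $\nu\sim\jv^\gamma$ is the collision frequency.

In case (P), a function $\mu=M+\eta\pi$ is called \emph{admissible} if $\pi$ is a convex combination of $\jv^{-2k}$, $\jv^{-2(k-2)}$ and $\jv^{-2(k-3)}$. The small number $\eta>0$ is fixed in Lemma \ref{Lyap}. We put $\mu_i=M+\eta w_i^{-2}$ for $i=0,1$, and $\D=\nabla_v$. In case (G) we put $\eta=0$, $\mu=\mu_0=\mu_1=M$ and $\D=\nabla_v+\frac v2=\sqrt M\,\nabla_vM^{-1/2}$. For admissible $\mu$, let
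\[
\langle f,g\rangle=\int f\bar g\,\frac{{\rm d}v}\mu,\qquad|f|^2=\langle f,f\rangle,\qquad|f|_\pm=|\nu^{\pm1/2}f|,
\]
and let $\mathsf H,\mathsf H_\pm$ be the corresponding spaces. In both cases,
\begin{equation}\label{basic}
|\nabla_v\mu|\ls\nu\mu,\qquad|\nabla_vf-\D f|_-\ls|f|_+,\qquad|\D f|^2\ls|f|\sum_{|\beta|\le2}|\D^\beta f| .
\end{equation}

We set $\|f\|^2_{H^n(\Omega)}=\sum_{|\alpha|+|\beta|\le n}\int_\Omega|\partial_x^\alpha\D^\beta f|^2\dd x$, and define $H^n_\pm(\Omega)$ in the same way with $|\cdot|_\pm$. We omit $\Omega=\R^3$. For $\mu=\mu_i$ one has $\|f\|_{H^n}\sim\|w_if\|_{H^n_{x,v}}$. With $\square_y=y+[0,1]^3$, the norm of $\ell^qH^n$ is the $\ell^q(\mathbb Z^3)$ norm of $y\mapsto\|f\|_{H^n(\square_y)}$.

Let $I_t=[\max\{t-1,0\},t]$. For a function space $Z$ in the variable $x$, we use the following functions of $t$:
\[
\tn f_Z=\|f\|_{L^\infty(I_t;Z(\mathsf H))}+\|f\|_{L^2(I_t;Z(\mathsf H_+))},\qquad\tn f^-_Z=\|f\|_{L^2(I_t;Z(\mathsf H_-))}.
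\]
For functions independent of $v$, the velocity spaces are dropped. Finally, $b=b_\parallel+b_\perp$ is the splitting of a vector field into a gradient and a divergence-free part, and $\mathbb Pb=b_\perp$.

\subsection{Some properties of $\CL$ and $Q$}

\begin{lem}\label{coll}
For $k_0$ large, $\eta$ small and all admissible $\mu$, the following estimates hold with constants independent of $\eta$:
\begin{gather}
|\CL f|_-\ls|f|_+,\qquad|Kf|_-\le\tfrac14|f|_++C|f|,\qquad\re\langle-\CL f,f\rangle\ge c|f|_+^2\ \text{ if }\bP f=0,\label{coer}\\
\Big|\langle f,pM\rangle-\int pf\dd v\Big|\le C_p\sqrt\eta\,|f|_-\quad\text{for real polynomials $p$ of degree at most }3.\label{orth}
\end{gather}
With constants that may depend on $\eta$, we have
\begin{gather}
|\D^\beta Q(f,g)|_-\ls\sum_{\beta_1+\beta_2\le\beta}\big(|\D^{\beta_1}f|_+|\D^{\beta_2}g|+|\D^{\beta_1}f||\D^{\beta_2}g|_+\big),\label{bil}\\
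|[\D^\beta,\CL]f|_-\ls\sum_{|\beta'|<|\beta|}|\D^{\beta'}f|_+ .\label{comm}
\end{gather}
The last two bounds hold for the gain and loss terms separately.
\end{lem}

On a unit cube, $H^{n_1}_x\cdot H^{n_2}_x\subset L^2_x$ when $n_1,n_2\ge0$ and $n_1+n_2\ge2$. Hence \eqref{bil} gives, for $n\ge2$,
\begin{equation}\label{cube}
\|Q(f,g)\|_{H^n_-(\square_y)}\ls\|f\|_{H^n_+(\square_y)}\|g\|_{H^n(\square_y)}+\|f\|_{H^n(\square_y)}\|g\|_{H^n_+(\square_y)} .
\end{equation}

\subsection{The Littlewood-Paley decomposition and frequency envelopes}
Let $\De_j$ be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}. Their symbols are $\varphi(2^{-j}\xi)$, with $\varphi\ge0$ radial and supported in $\frac34\le|\xi|\le\frac83$. We write $f_L=\sum_{j\le0}\De_jf$, $f_H=f-f_L$, and
\[
\|f\|_{(j)}=2^{3j/2}\|\De_jf\|_{L^2_x},\qquad(\CT d)_j=2^j\sum_{l\in\mathbb Z}\min\{1,4^{j-l}\}\,d_l .
\]
Bernstein's inequality reads $\|\De_jf\|_{L^q_x}\ls2^{-3j/q}\|f\|_{(j)}$ for $q\ge2$. For vector fields, put $\{A,B\}=A_\perp\cdot B_\parallel+A_\parallel\cdot B_\perp$.

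\begin{lem}\label{prod}
{\rm(i)} If $\|A\|_{(l)}\le2^l$ and $\|B\|_{(l)}\le d_l$ for all $l$, then $\|AB\|_{(j)}\ls(\CT d)_j$.

{\rm(ii)} Let $i\in\{0,1\}$. If $\|A\|_{(l)}\le2^{(1+i)l}$ and $\|B\|_{(l)}\le2^{(1-i)l}d_l$ for all $l$, then $\|\{A,B\}\|_{(j)}\ls2^j(\CT d)_j$.
\end{lem}

\begin{proof}
Consider $\De_j(A\De_lB)$. If $l\le j-5$, only blocks of $A$ at frequency $\sim2^j$ contribute, and we put $\De_lB$ in $L^\infty$. If $|l-j|\le4$, only blocks at frequency $\ls2^j$ contribute, and we put them in $L^\infty$. In both cases $\|A\De_lB\|_{(j)}$ is $O(2^jd_l)$ in (i) and $O(4^jd_l)$ in (ii). If $l\ge j+5$, Bernstein's inequality from $L^1$ to $L^2$ gives the bound
\[
2^{3(j-l)}\sum_{|l'-l|\le2}\|A\|_{(l')}\|B\|_{(l)} .
\]
This proves (i). In (ii) the last bound gains a factor $2^{j-l}$, because $A_\perp\cdot B_\parallel=\nabla\cdot(A_\perp\Delta^{-1}\nabla\cdot B)$ block by block, and similarly for $A_\parallel\cdot B_\perp$.
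\end{proof}

Only H\"older's and Bernstein's inequalities were used. By \eqref{bil}, part (i) therefore also bounds $\tn{Q(A,B)}^-_{(j)}$ and $\tn{Q(B,A)}^-_{(j)}$ in terms of $\tn A_{(l)}$ and $\tn B_{(l)}$. We also recall from \cite[Chapter 2]{BCD} that $\dot B^{3/2}_{2,1}$ is an algebra and that
\begin{equation}\label{endpt}
\|AB\|_{\dot B^{-3/2}_{2,\infty}}\ls\|A\|_{\dot B^{-3/2}_{2,\infty}}\|B\|_{\dot B^{3/2}_{2,1}} .
\end{equation}

Let $a=\frac32-s_0$. We always assume that either $a=\eps=1$, or $0<\eps\le\frac14$ and $\eps\le a\le3$. Define
\[
\la(t)=(1+t)^{-1/2},\quad m_j(t)=2^{j\eps}\min\{2^j,\la\}^{a-\eps},\quad\omega_j(t)=4^j+2^j\la+\la^{5/2},\quad\overline m=\sum_{j\le0}2^{-j/2}m_j .
\]
The sum $\overline m$ is used only for $a\ge1$. It is comparable to $1$ if $\eps=1$, and to $\la^{a-1/2}$ otherwise.

\begin{lem}\label{env}
We have $\sum_{l\le0}m_l\ls\eps^{-1}m_0$ and, for $j\le0$,
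\[
(\CT m)_j\ls\eps^{-1}(2^j+\la)m_j,\qquad8^jm_0\le\omega_jm_j,\qquad\int_0^te^{-c4^j(t-\tau)}(\omega_jm_j)(\tau)\dd\tau\ls m_j(t).
\]
\end{lem}

\begin{proof}
For $l\le j$ we have $m_l\le2^{\eps(l-j)}m_j$. For $i>0$ we have $m_{j+i}\le2^{\eps i}\min\{2^i,R\}^{3-\eps}m_j$ with $R=\max\{1,2^{-j}\la\}$, so $\sum_{i>0}4^{-i}m_{j+i}\ls Rm_j$. This gives the first two claims. The ratio $8^jm_0/m_j$ equals $2^{j(3-\eps)}$ if $2^j\ge\la$ or $a=\eps$, and it is at most $\la^{3-\eps}$ otherwise. The last claim follows from
\begin{equation}\label{slow}
m_j(\tau)\le\big(1+4^j(t-\tau)\big)^{3/2}m_j(t),\qquad0\le\tau\le t,
\end{equation}
and from $\int_0^te^{-c4^j(t-\tau)}\omega_j(\tau)\dd\tau\ls1$, which is seen by splitting the integral at $\tau=4^{-j}$.
\end{proof}

We use Gr\"onwall's inequality in the following form. If $y'+cz\le r^2$ and $0\le y\ls z$, then
\begin{equation}\label{gron}
\sup_{I_t}y+\int_{I_t}z\ls e^{-c't}y(0)+\int_0^te^{-c'(t-\tau)}r^2\dd\tau .
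\end{equation}
A further term $\mathsf k(t)y$ on the right of the differential inequality is allowed if $\sup_t\int_{I_t}\mathsf k$ is small. Let $\mathsf m$ be one of $m_j$, $(2^j+\la)m_j$ and $\overline m$, with $j\le0$. If $y(0)\le\mathsf m(0)^2$ and $\|r\|_{L^2(I_t)}\le\mathsf m(t)$, then by \eqref{slow} the right side of \eqref{gron} is $O(\mathsf m(t)^2)$.

\subsection{Linearized VPB semi-group estimates}

\begin{lem}\label{Lyap}
Fix $\eta$ small enough. Let $h=h(t,v)$ solve the Fourier transform of $\partial_th=\CB h+S$ at a frequency $\xi\ne0$, where $\int S\dd v=0$. Put $e=-i\xi|\xi|^{-2}\rho_h$.
\begin{itemize}
\item[(i)] If $|\xi|\le3$ and $S=0$, then $|h(t)|+|e(t)|\ls e^{-c|\xi|^2t}(|h(0)|+|e(0)|)$.
\item[(ii)] If $|\xi|\le3$, then $\frac{\rm d}{{\rm d}t}|\Pp h|^2+c|\Pp h|_+^2\ls|\xi|^2|\bP h|^2+|S|_-^2$.
\item[(iii)] There is a quadratic form $\mathcal F_\xi\sim|h|^2+|e|^2$ such that
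\[
\frac{\rm d}{{\rm d}t}\mathcal F_\xi+c(|h|_+^2+|e|^2)\le C\mathbf 1_{|\xi|\le1}\mathcal F_\xi+2\re\langle S,h\rangle+C\sum_{|\beta|\le3}\Big|\int v^\beta S\dd v\Big|^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\eta$. First let $S=0$. Put $f=\Pp h$ and $\mathsf a^2=|\rho|^2+|b|^2+6|\cc|^2+|e|^2$. The moments
\begin{equation}\label{AB}
\mathsf A(h)=\int\big(v\otimes v-\tfrac13|v|^2{\rm Id}\big)h\dd v,\qquad\mathsf B(h)=\frac1{10}\int(|v|^2-5)vh\dd v
\end{equation}
depend only on $f$, and
\begin{gather*}
\partial_t\rho+i\xi\cdot b=0,\qquad\partial_tb+i\xi(\rho+2\cc)+i\mathsf A\xi=e,\qquad\partial_t\cc+\tfrac i3\xi\cdot(b+5\mathsf B)=0,\\
\partial_t\mathsf A+i\big(\xi\otimes b+b\otimes\xi-\tfrac23(\xi\cdot b){\rm Id}\big)=O(\langle\xi\rangle|f|_+),\qquad\partial_t\mathsf B+i\xi\cc=O(\langle\xi\rangle|f|_+).
\end{gather*}
As in \cite{Kaw,DS}, consider $\mathcal I=\langle\xi\rangle^{-2}\re\{(\mathsf B\,|\,i\xi\cc)+(\mathsf A\,|\,i\xi\otimes b)+\frac14(b\,|\,i\xi\rho)\}$, where $(\cdot|\cdot)$ is the Hermitian product. The terms of $\frac{\rm d}{{\rm d}t}\mathcal I$ which do not contain $f$ add up to at most
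\[
-|\xi|^2\langle\xi\rangle^{-2}\big(|\cc|^2+\tfrac34|b|^2+\tfrac14|\rho|^2+\tfrac14|e|^2-\tfrac12|\rho||\cc|\big).
\]
The others are $O(|\xi|\langle\xi\rangle^{-1}\mathsf a|f|_++|f|_+^2)$. Hence
\begin{equation}\label{int}
\tfrac{\rm d}{{\rm d}t}\mathcal I\le-c|\xi|^2\langle\xi\rangle^{-2}\mathsf a^2+C|f|_+^2 .
\end{equation}
Next,
\begin{align*}
\tfrac12\tfrac{\rm d}{{\rm d}t}\mathsf a^2&=-\re\int i(v\cdot\xi)f\,\overline{\bP h}\,M^{-1}\dd v,\\
\tfrac12\tfrac{\rm d}{{\rm d}t}|f|^2&=\re\big\langle\CL f-i(v\cdot\xi)\bP h+i\bP(v\cdot\xi h),f\big\rangle .
\end{align*}
By \eqref{orth}, the term with $\bP(v\cdot\xi h)$ is $O(\sqrt\eta|\xi||h||f|)$, and the two other terms containing $\xi$ cancel up to the same error. So, for $|\xi|\le3$,
\begin{equation}\label{lo}
\tfrac{\rm d}{{\rm d}t}(\mathsf a^2+|f|^2)\le-c|f|_+^2+C\sqrt\eta\,(|\xi|^2\mathsf a^2+|f|_+^2).
\end{equation}
For any $\xi$, applying \eqref{orth} to $\langle\CL f,\bP h\rangle$ and $\langle e\cdot vM,h\rangle$ gives
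\begin{equation}\label{hi}
\tfrac{\rm d}{{\rm d}t}(|h|^2+|e|^2)\le-c|f|_+^2+C\sqrt\eta\,(\mathsf a^2+|f|_+^2).
\end{equation}
Add $\kappa$ times \eqref{int} to \eqref{lo} and to \eqref{hi}, choosing first $\kappa$ and then $\eta$ small. This proves (i), and (iii) with $\mathcal F_\xi=|h|^2+|e|^2+\kappa\mathcal I$. The identity for $|f|^2$ proves (ii). A source $S$ of zero mass contributes the stated terms.
\end{proof}

\begin{lem}\label{lin}
Let $j\le0$ and $\partial_th=\CB h+S_1+S_2$ on $[0,T_1]$, with $\bP S_1=0$ and $\int S_2\dd v=0$. Suppose that
\[
\|(h,e_h)(0)\|_{(j)}\le2^{ja},\qquad\tn{S_1}^-_{(j)}\le(2^j+\la)m_j,\qquad\tn{S_2}_{(j)}\le\omega_jm_j .
\]
Then $\tn{(h,e_h)}_{(j)}\ls m_j$ and $\tn{\Pp h}_{(j)}\ls(2^j+\la)m_j$ on $[0,T_1]$.
\end{lem}

\begin{proof}
At each frequency of the $j$-th block, let $h_1$ solve
\[
\partial_th_1=\CL h_1-\Pp(v\cdot\nabla_xh_1)+S_1,\qquad h_1(0)=0 .
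\]
Then $\bP h_1=0$. The computation behind Lemma \ref{Lyap}(ii), together with \eqref{gron}, gives $\tn{h_1}_{(j)}\ls(2^j+\la)m_j$. The rest $h_2=h-h_1$ solves $\partial_th_2=\CB h_2-\bP(v\cdot\nabla_xh_1)+S_2$. This source has zero mass and size $O(\omega_jm_j)$. Duhamel's formula, Lemma \ref{Lyap}(i) and Lemma \ref{env} give $\|(h_2,e_h)(t)\|_{(j)}\ls m_j(t)$. Finally, Lemma \ref{Lyap}(ii) and \eqref{gron} give the bound on $\Pp h$, including its $L^2(I_t;\mathsf H_+)$ part.
\end{proof}

\section{Global existence of the Vlasov-Poisson-Boltzmann system}\label{sec3}

The same a priori estimates serve for one solution and for the difference of two. Let $g^{(1)}$ solve \eqref{eq} on $[0,T_1]$, and let $h=g^{(1)}-g^{(2)}$ in one of two situations:
\begin{itemize}
\item[(I)] $g^{(2)}=0$, $\iota=1$, $n=N$, $\mu=\mu_0$, and $a=\eps=1$;
\item[(II)] $g^{(2)}$ also solves \eqref{eq}, $\iota=0$, $n=N-1$, $\mu=\mu_1$, and $\eps\le\frac14$, $\eps\le a\le3$.
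\end{itemize}
We assume that $\|E\|_*+\sum_i\|g^{(i)}\|_{\CX([0,T_1])}\le\delta$, with $\delta/\eps$ small. The moments and the field of $h$ are written $\rho,b,\cc,e$, and those of $g^{(i)}$ carry a superscript. With $G=E+e^{(1)}$,
\begin{equation}\label{heq}
\partial_th=\CB h+\iota E\cdot vM+S,\qquad S=-G\cdot\nabla_vh-e\cdot\nabla_vg^{(2)}+Q(g^{(1)},h)+Q(h,g^{(2)}).
\end{equation}
Since $G$ is Lipschitz in $x$, the energy identities below are justified by mollification and Friedrichs' lemma.

We call $E$, $e^{(i)}$ and $g^{(i)}$ the \emph{coefficients}. Each coefficient $A$ is the sum of a function in $H^N$ and a low-frequency macroscopic function in $\dot B^{1/2}_{2,\infty}$. So, with the weight $\mu_0$,
\begin{equation}\label{bg}
\sup_j2^{-j}\tn A_{(j)}+\tn A_{\dot H^1\cap\dot H^N}+\|A\|_{L^\infty(I_t;\ell^4H^N)}+\|A\|_{L^2(I_t;\ell^4H^N_+)}\ls\delta .
\end{equation}
By \eqref{basic}, $\nabla_vg^{(2)}$ obeys the same $L^2(I_t)$ bounds with $\mathsf H_-$ and $N-1$ derivatives, and we count it as a coefficient too.

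Put $u=h-\bP h_L$ and
\begin{gather*}
d_j=\tn{(h,e)}_{(j)},\qquad\CH=\tn{(h,e)}_{\dot H^2\cap\dot H^n},\qquad\Sigma=\sum_{j\in\mathbb Z}d_j+\CH,\\
\CU_2=\|u\|_{L^\infty(I_t;H^n)}+\|u\|_{L^2(I_t;H^n_+)},\qquad\CU_4=\|u\|_{L^\infty(I_t;\ell^4H^n)} .
\end{gather*}
Let $X$ be the least constant such that, on $[0,T_1]$,
\begin{equation}\label{X}
d_j\le Xm_j\ \ (j\le0),\qquad\CH+\CU_4\le Xm_0,\qquad\CU_2\le X\overline m\ \ (\text{only if }a\ge1).
\end{equation}
We assume for now that $X<\infty$. Since $d_j\ls2^{-j/2}\CH$, we have
\begin{equation}\label{Sig}
d_j\ls Xm_j\quad\text{for all }j,\qquad\Sigma\ls\eps^{-1}Xm_0 .
\end{equation}
Our aim is to prove that
\begin{equation}\label{goal}
X\ls X_0:=\|h(0)\|_{\CE^{s_0,n}}+\iota\|E\|_*+\delta\eps^{-1}X .
\end{equation}

\subsection{A priori estimates at low frequencies}
Let $d_l'=\sup_{I_t}\|\D u\|_{(l)}$. Since $n\ge2$, \eqref{basic} and the Sobolev inequality on cubes give
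\begin{equation}\label{dprime}
d_l'\ls\min\big\{2^{3l/2}\CU_2,\ (2^{3l/2}\CU_2\,d_l)^{1/2}\big\},\qquad\sup_{I_t}\|\D u\|_{L^4_x}\ls\CU_4 .
\end{equation}
By \eqref{basic}, we also have
\begin{equation}\label{split}
\nabla_vh=\D u+f,\qquad\tn f^-_{(l)}\ls d_l,\qquad\tn f^-_{L^\infty\cap\dot H^2\cap\dot H^n}\ls\Sigma .
\end{equation}

\begin{lem}\label{Slow}
For $j\le0$,
\begin{equation}\label{S1}
\tn S^-_{(j)}\ls\delta(\CT d)_j+\delta\min\{(\CT d')_j,\ 2^{3j/2}\CU_4\}\ls\delta\eps^{-1}X(2^j+\la)m_j .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bg}, \eqref{split} and Lemma \ref{prod}(i), all terms of $S$ except $G\cdot\D u$ are $O(\delta(\CT d)_j)$. For $G\cdot\D u$ we may use either that lemma or $\|G\cdot\D u\|_{L^2}\le\|G\|_{L^4}\|\D u\|_{L^4}$. This is the first inequality.

In view of Lemma \ref{env}, it remains to bound the minimum by $CX(2^j+\la)m_j$. In situation (I), $(\CT d')_j\ls2^{5j/2}\CU_2\ls X4^j$. In situation (II), if $2^j\ge\la$ or $a\le\frac32$, then $2^{3j/2}m_0\le(2^j+\la)^{3/2-\eps}m_j$, and the bound by $\CU_4$ suffices.

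Suppose finally that $2^j<\la$ and $\varsigma:=a-\frac32\in(0,\frac32]$. Then $\CU_2\ls X\la^{1+\varsigma}$, and $d_l\le X2^{la}$ for $l\le0$. Since $\varsigma/3\le\frac12$, \eqref{dprime} gives, for $l\le0$,
\[
d_l'\ls d_l^{\varsigma/3}(2^{3l/2}\CU_2)^{1-\varsigma/3}\ls X2^{l(3/2+\varsigma^2/3)}\la^{(1+\varsigma)(1-\varsigma/3)}\le X\la\,2^{l(a-3/4)} .
\]
For $l>0$ we have $d_l'\ls X\la2^{3l/2}$. Using $\min\{1,4^{j-l}\}\le2^{(j-l)(a-1)}$ for $l\le0$, we obtain
\[
(\CT d')_j\ls X\la\Big(2^{ja}\sum_{l\le0}2^{l/4}+8^j\Big)\ls X\la m_j .\qedhere
\]
\end{proof}

\subsection{The structure of the field terms}
The bound \eqref{S1} is enough for $\Pp S$. The macroscopic part of $S$ must be smaller by one derivative.

\begin{lem}\label{low}
For $j\le0$ we have $d_j\ls X_0m_j$ and $\tn{\Pp h}_{(j)}\ls X_0(2^j+\la)m_j$.
\end{lem}

\begin{proof}
In this proof a bar denotes the mean of the quantities belonging to $g^{(1)}$ and $g^{(2)}$. Put
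\[
R=(\iota+\rho)E,\qquad\sigma=\bar e\otimes e+e\otimes\bar e-(\bar e\cdot e){\rm Id},\qquad\Pi=\int v\otimes v\,h\dd v .
\]
Since $\nabla\cdot\sigma=\bar\rho e+\rho\bar e$, integration by parts in $v$ gives
\begin{equation}\label{PS}
\iota E\cdot vM+\bP S=(R+\nabla\cdot\sigma)\cdot vM+\tfrac13(E\cdot b+\bar e\cdot b+e\cdot\bar b)(|v|^2-3)M .
\end{equation}
The balance laws for mass and momentum read
\begin{equation}\label{bal}
\partial_te=-b_\parallel,\qquad\partial_tb=e+Y,\qquad Y:=R+\nabla\cdot(\sigma-\Pi).
\end{equation}
Likewise $\partial_t\bar e=-\bar b_\parallel$ and $\partial_t\bar b=\bar e+\bar Y$. A solution $g^{(i)}$ contributes $E+\rho^{(i)}(E+e^{(i)})-\nabla\cdot\Pi^{(i)}$ to $2\bar Y$. Hence $\tn{\bar Y}_{(l)}\ls\delta4^l$ for all $l$, by \eqref{bg} and Lemma \ref{prod}(i).

Let $z=\bar e\cdot e-\{\bar b,b\}$. The balance laws give
\[
\bar e\cdot b+e\cdot\bar b=-\partial_tz-\{\bar Y,b\}-\{\bar b,Y\},
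\]
which is the polarized form of the identities in \cite[Section 3.2]{DNY}. Therefore $h'=h+\frac13z(|v|^2-3)M$ solves $\partial_th'=\CB h'+\Pp S+S_2$, where
\[
S_2=(R+\nabla\cdot\sigma)\cdot vM+\tfrac13\big(E\cdot b-\{\bar Y,b\}-\{\bar b,Y\}+v\cdot\nabla_xz\big)(|v|^2-3)M .
\]
Note that $\int S_2\dd v=0$.

By Lemmas \ref{prod}(i) and \ref{env},
\begin{equation}\label{sz}
\tn{(\sigma,z)}_{(j)}\ls\delta\eps^{-1}X(2^j+\la)m_j,\qquad j\le0 .
\end{equation}
Also $\tn\sigma_{\dot B^{3/2}_{2,1}}\ls\delta\Sigma$, so $\tn{\sigma-\Pi}_{(l)}\ls Xm_l$ for all $l$. By \eqref{sz} and Lemma \ref{prod}(ii), the four terms
\[
\nabla\cdot\sigma,\qquad\nabla z,\qquad\{\bar Y,b\},\qquad\{\bar b,\nabla\cdot(\sigma-\Pi)\}
\]
are $O(\delta\eps^{-1}X2^j(2^j+\la)m_j)$ in $\tn\cdot_{(j)}$. The remaining terms are $R$, $E\cdot b$ and $\{\bar b,R\}$. By \eqref{endpt} and \eqref{Sig}, their $\tn\cdot_{(j)}$ norms are bounded by
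\[
C8^j(\iota\|E\|_*+\delta\Sigma)\ls X_08^jm_0\le X_0\omega_jm_j .
\]
Thus $\tn{S_2}_{(j)}\ls X_0\omega_jm_j$. Now apply Lemma \ref{lin} to $h'$, using Lemma \ref{Slow} for $\Pp S$, and return to $h$ by \eqref{sz}.
\end{proof}

\subsection{A priori estimates at high frequencies}

\begin{lem}\label{high}
We have $\CH\ls X_0m_0$.
\end{lem}

\begin{proof}
For $2\le|\alpha|\le n$, write $\partial_x^\alpha S=-G\cdot\nabla_v\partial_x^\alpha h+R_\alpha$. Use \eqref{split} in $R_\alpha$. It contains the terms $\partial_x^{\alpha_1}G\cdot\partial_x^{\alpha_2}\D u$ with $\alpha_1+\alpha_2=\alpha$ and $|\alpha_1|\ge1$. Their two factors have $N-|\alpha_1|$ and $n-1-|\alpha_2|$ further $x$-derivatives available, at least $N-1\ge2$ in total. Estimating cube by cube, we bound these terms in $L^2$ by $C\|\nabla G\|_{H^{N-1}}\|u\|_{\ell^\infty H^n}\ls\delta\,\CU_4$.

To all other terms we apply \eqref{bil} and the Gagliardo-Nirenberg inequality
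\[
\|\partial^{\alpha_1}A\,\partial^{\alpha_2}B\|_{L^2}\ls\|A\|_{L^\infty}\|B\|_{\dot H^{|\alpha|}}+\|A\|_{\dot H^{|\alpha|}}\|B\|_{L^\infty},
\]
with $A$ a coefficient. Hence $\tn{R_\alpha}^-_{L^2}\ls\delta(\Sigma+\CU_4)\ls X_0m_0$.

By integration by parts in $v$ and \eqref{basic}, $|\langle G\cdot\nabla_v\partial_x^\alpha h,\partial_x^\alpha h\rangle|\ls\delta|\partial_x^\alpha h|_+^2$. The moments of $G\cdot\nabla_v\partial_x^\alpha h$ of order at most three are $O(\delta|\partial_x^\alpha h|)$. These contributions are absorbed when we apply Lemma \ref{Lyap}(iii) to $\partial_x^\alpha h$ and integrate in $\xi$. The term supported in $|\xi|\le1$ is bounded by the square of $C\sum_{j\le0}2^{j/2}d_j$, which is $O(X_0m_0)$ by Lemma \ref{low}. The term $\iota E\cdot vM$ contributes $C\iota\|E\|_*^2$. We conclude by \eqref{gron}.
\end{proof}

\subsection{A priori estimates for the microscopic part}
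The function $u=h-\bP h_L$ satisfies $\bP u=\bP h_H$ and
\begin{equation}\label{ueq}
\partial_tu+v\cdot\nabla_xu+G\cdot\nabla_vu-\CL u=Q(g^{(1)},u)+Q(u,g^{(2)})+\Phi+\Psi,
\end{equation}
where
\begin{align*}
\Phi&=(e_H+\iota E_H)\cdot vM+\bP(v\cdot\nabla_xh_L)-v\cdot\nabla_x\bP h_L,\\
\Psi&=-G\cdot\nabla_v\bP h_L-e\cdot\nabla_vg^{(2)}+Q(g^{(1)},\bP h_L)+Q(\bP h_L,g^{(2)})-\bP S_L .
\end{align*}
By \eqref{PS}, every term of $\Psi$ is bilinear in a coefficient and in $(\rho,b,\cc,e)$, up to low-frequency cutoffs.

For use in Section \ref{sec4} we allow a weight depending on $x$. Let $W(x,v)=\theta(x)/\mu^x(v)$, where $0<\theta\le1$ and each $\mu^x$ is a convex combination of $\mu_0$ and $\mu_1$. Let $H^n_W$ and $H^n_{W,\pm}$ be the spaces obtained by replacing $\mu^{-1}$ with $W$.

\begin{lem}\label{weighted}
There is $\kappa_0>0$ such that, if $|\nabla_xW|\le W$ and $|v\cdot\nabla_xW|\le\kappa_0\nu W$, then for a uniformly equivalent norm on $H^n_W$,
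\[
\frac{\rm d}{{\rm d}t}\|u\|_{H^n_W}^2+c\|u\|^2_{H^n_{W,+}}\le\mathsf k(t)\|u\|^2_{H^n_W}+C\|(\bP u,\Phi,\Psi)\|^2_{H^n_{W,-}},\qquad\int_{I_t}\mathsf k\ls\delta^2 .
\]
\end{lem}

\begin{proof}
Apply $\partial_x^\alpha\D^\beta$ to \eqref{ueq} and multiply by $Wu_{\alpha\beta}$, where $u_{\alpha\beta}=\partial_x^\alpha\D^\beta u$. The transport terms give
\[
\frac12\int(v\cdot\nabla_xW+G\cdot\nabla_vW)u_{\alpha\beta}^2\le C(\kappa_0+\delta)\int\nu Wu_{\alpha\beta}^2 .
\]
For each $x$, \eqref{coer} with the weight $\mu^x$ gives $\langle-\CL u_{\alpha\beta},u_{\alpha\beta}\rangle\ge c|u_{\alpha\beta}|_+^2-C|\bP u_{\alpha\beta}|^2$. If $\beta\ne0$, then $|\bP u_{\alpha\beta}|\ls|u_{\alpha0}|$. The commutators of $\D^\beta$ with $v\cdot\nabla_x$ and with $\CL$ involve fewer than $|\beta|$ velocity derivatives, by \eqref{comm}. All these terms are absorbed if we sum with factors $\kappa^{|\beta|}$ and take $\kappa$ small.

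On each cube, $W(x,\cdot)$ is comparable to its value at the centre. So \eqref{cube} applies to the two collision terms, and $g^{(i)}$ may be measured with the stronger weight $\mu_0^{-1}$. Similarly $[\partial_x^\alpha\D^\beta,G\cdot\nabla_v]u$ is bounded in $L^2(\square_y;\mathsf H_-)$ by $C\|G\|_{H^N(\square_y)}\|u\|_{H^n_+(\square_y)}$. Together these terms contribute at most
\[
C\delta\|u\|^2_{H^n_{W,+}}+C\sum_i\|g^{(i)}\|_{\ell^\infty H^N_+}\|u\|_{H^n_W}\|u\|_{H^n_{W,+}} .
\]
The claim follows from Young's inequality and \eqref{bg}.
\end{proof}

\begin{lem}\label{U2}
If $a\ge1$, then $\CU_2\ls X_0\overline m$.
\end{lem}

\begin{proof}
Let $A$ be a coefficient and $j\le0$. The part $\sum_{l\le j}\De_lA$ is $O(\delta2^j)$ in $\ell^\infty H^N$, and the remaining part is $O(\delta2^{-j/2})$ in $H^N$, with the time norms of \eqref{bg}. So the product of $A$ with $\De_j(\rho,b,\cc,e)$ is $O(\delta2^{-j/2}d_j)$ in $L^2(I_t;H^n_-)$. Its product with the high-frequency part is $O(\delta\CH)$. Estimating $\bP u$ and $\Phi$ directly, we find
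\[
\|(\bP u,\Phi,\Psi)\|_{L^2(I_t;H^n_-)}\ls\sum_{j\le0}2^{-j/2}d_j+\CH+\iota\|E\|_*\ls X_0\overline m,
\]
by Lemmas \ref{low} and \ref{high}. Now use Lemma \ref{weighted} with $W=\mu^{-1}$, and \eqref{gron}.
\end{proof}

\subsection{Proof of global existence}

\begin{lem}\label{local}
There are $t_*,C>0$ such that, if $\delta=\|g_0\|_{\CE^{1/2,N}}+\|E\|_*$ is small, then \eqref{eq} has a solution on $[0,t_*]$ with $g(0)=g_0$ and $\|g\|_{\CX}\le C\delta$. If $M+g_0\ge0$, then $M+g\ge0$.
\end{lem}

\begin{proof}
We first remove the part of the datum that is not square integrable. Solve
\[
\partial_te_\flat=-(b_\flat)_\parallel,\qquad\partial_tb_\flat=e_\flat,\qquad\partial_t\cc_\flat=0
\]
with the low frequencies of $(e_{g_0},b_{g_0},\cc_{g_0})$ as data. Let $g_\flat$ be the macroscopic function with moments $(\nabla\cdot e_\flat,b_\flat,\cc_\flat)$. Then $(g_\flat,e_\flat)$ is $O(\delta)$ in $\dot B^{1/2}_{2,\infty}\cap\ell^4H^{N+1}$, and its $x$-gradient is $O(\delta)$ in $H^N$.

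We now use the iteration of \cite{Guo}. Write $Q(F,G)=Q^+(F,G)-\nu[G]F$, and solve by characteristics
\[
\big(\partial_t+v\cdot\nabla_x+G^m\cdot\nabla_v+\nu[F^m]\big)F^{m+1}=Q^+(F^m,F^m),\qquad F^{m+1}(0)=M+g_0 .
\]
Here $F^m=M+g^m$, $g^m=g_\flat+f^m$ and $G^m=E+e_\flat+e^m$, where $\partial_te^m=-(b_{f^m})_\parallel$ and $e^m(0)=(e_{g_0})_H$. We start from $f^0=g_\flat^2/(4M)$, so that $F^0=M(1+g_\flat/2M)^2\ge0$. All $F^m$ are then non-negative if $M+g_0$ is. The equation for $f^{m+1}$ is
\begin{align*}
(\partial_t+v\cdot\nabla_x+G^m\cdot\nabla_v+\nu)f^{m+1}={}&Kf^m+Q(g^m,g^m)+\nu[g^m](f^m-f^{m+1})+(E+e^m)\cdot vM\\
&-G^m\cdot\nabla_vg_\flat-v\cdot\nabla_xg_\flat+(\nabla\cdot b_\flat)M .
\end{align*}
Let $y_m=\|(f^m,e^m)\|^2_{H^N}$ and $z_m=\|f^m\|^2_{H^N_+}$, with the weight $\mu_0$ and the factors $\kappa^{|\beta|}$. The computation of Lemma \ref{weighted} and the bound on $K$ in \eqref{coer} give, while $y_m$ is small,
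\[
y_{m+1}'+z_{m+1}\le\tfrac14z_m+C(\delta^2+y_m)+C(1+z_m)y_{m+1} .
\]
By induction, $\sup y_m+\int z_m\le C\delta^2$ on a fixed interval $[0,t_*]$. The same estimate for consecutive differences, with $N-1$ derivatives, is a contraction if $t_*$ is small. The limit satisfies $\partial_t\rho+\nabla\cdot b=0$, so its field is $\nabla\Delta^{-1}\rho$ and it solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
In situation (I) we have $X\sim\|g^{(1)}\|_{\CX([0,T_1])}<\infty$, $\CU_4\le\CU_2$ and $\overline m\sim m_0=1$. So Lemmas \ref{low}, \ref{high} and \ref{U2} prove \eqref{goal}. Hence any solution which is small in $\CX([0,T_1])$ satisfies
\[
\|g\|_{\CX([0,T_1])}\le C_0(\|g_0\|_{\CE^{1/2,N}}+\|E\|_*).
\]
Given this bound, Lemma \ref{local} extends $g$ to $[0,T_1+t_*]$ with a norm that is still small, and so the same bound holds on the longer interval. Induction gives a global solution. Uniqueness is the case $h(0)=0$ of Theorem \ref{Th2}, proved next.
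\end{proof}

\section{Uniform stability of the Vlasov-Poisson-Boltzmann system}\label{sec4}
We are now in situation (II), where $\overline m$ decays more slowly than $m_0$. So $\CU_4$ needs an estimate of its own.

\subsection{Localized energy estimates}

\begin{lem}\label{U4}
We have $\CU_4\ls X_0m_0$.
\end{lem}

\begin{proof}
For $y\in\mathbb Z^3$ and a small $\kappa>0$, put $r=\kappa|x-y|$ and
\[
W_y=\frac1{\mu_1+r^4\mu_0}=\frac\theta{\theta\mu_1+(1-\theta)\mu_0},\qquad\theta=\frac1{1+r^4} .
\]
Since $\mu_0\le\mu_1$, we have $|\nabla_xW_y^{-1}|=4\kappa r^3\mu_0\le4\kappa W_y^{-1}$. In case (G), $|v|\ls\nu$. In case (P), $|v|^4\mu_0\ls\mu_1$, and so $|v|r^3\mu_0\le(|v|^4+r^4)\mu_0\ls W_y^{-1}$. In both cases Lemma \ref{weighted} applies to $W_y$ if $\kappa$ is small.

On $\square_y$ we have $W_y\gtrsim\mu_1^{-1}$, and everywhere $W_y\le\theta\mu_0^{-1}$. Hence \eqref{gron} gives
\[
\|u(t)\|^2_{H^n(\square_y)}\ls\sum_{y'}\langle y-y'\rangle^{-4}\Big(e^{-ct}\|u(0)\|^2_{H^n(\square_{y'})}+\int_0^te^{-c(t-\tau)}\|(\bP u,\Phi,\Psi)\|^2_{H^n_-(\square_{y'})}\dd\tau\Big),
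\]
with the weight $\mu_1$ on the left and $\mu_0$ on the right. We take the $\ell^2$ norm in $y$, and use Young's and Minkowski's inequalities. It then suffices to bound $(\bP u,\Phi,\Psi)$ by $CX_0m_0$ in $L^2(I_t;\ell^4H^n_-)$, with the weight $\mu_0$.

The functions $\bP u$ and $\Phi$ are polynomials in $v$ times $M$, so the weight is irrelevant for them. By Bernstein's inequality and Lemmas \ref{low} and \ref{high}, they are bounded by
\[
C\sum_{j\le0}2^{j/4}d_j+C\CH\ls X_0m_0 .
\]
In $\Psi$ we put the coefficient in $\ell^4$, by \eqref{bg}, and $(\rho,b,\cc,e)$ in $\ell^\infty H^n$. This gives the bound $C\delta\Sigma\ls X_0m_0$.
\end{proof}

\subsection{Proof of asymptotic stability}

\begin{proof}[Proof of Theorem \ref{Th2}]
Assume $\|h(0)\|_{\CE^{s_0,N-1}}<\infty$. We first check that $X<\infty$ for each finite $T_1$, allowing constants to depend on $T_1$ and on the solutions. The quantities $\CH$, $\CU_2$ and $\CU_4$ are bounded, and $d_j\ls2^j$. We must show that $d_j\ls2^{ja}$ for $j\le0$. By Lemma \ref{Lyap}(iii) and the first inequality in \eqref{S1}, which does not involve $X$,
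\[
\sup_td_j\ls2^{ja}+\sup_t\big(\CT(d+d')\big)_j .
\]
Suppose that $d_l\ls2^{la'}$ for $l\le0$. By \eqref{dprime}, $d_l+d_l'\ls2^{la''}$ with $a''=\min\{a',\frac34+\frac{a'}2\}$. If $a''\ne2$, it follows that $d_j\ls2^{j\min\{a,a''+1\}}$. Starting from $a'=1$, we reach in turn the exponents $\min\{a,2\}$, $\min\{a,\frac{11}4\}$ and $a$.

Lemmas \ref{low}, \ref{high}, \ref{U2} and \ref{U4} now give \eqref{goal}. If $\delta/\eps$ is below a fixed constant, then $X\ls\|h(0)\|_{\CE^{s_0,N-1}}$, uniformly in $T_1$. Finally, for $j\le0$ and $s_0\le s\le\frac32-\eps$,
\[
2^{j(s-3/2)}m_j\le\min\{2^j,\la\}^{s-s_0}\le\la^{s-s_0} .
\]
So \eqref{X} implies \eqref{stab}. The last assertion is the bound on $\CU_2$, since $\Pp h=\Pp u$.
\end{proof}

\section{Existence and stability of time-periodic solutions}\label{sec5}

\begin{proof}[Proof of Theorem \ref{Th3}]
For $m\in\mathbb N$, let $g_m$ be the solution on $[-m,\infty)$ with $g_m(-m)=0$. Then $\|g_m\|_{\CX}\le C_0\delta$ and $M+g_m\ge0$. For $m'>m$, apply Theorem \ref{Th2} from time $-m$, with $\eps=\frac14$, $s_0=\frac12$ and $s=1$:
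\begin{equation}\label{cauchy}
\big\|\big(w_1(g_{m'}-g_m),\,e_{g_{m'}}-e_{g_m}\big)(t)\big\|_{\dot B^1_{2,\infty}\cap\dot H^{N-1}}\ls\delta(1+t+m)^{-1/4} .
\end{equation}
Thus $(w_1g_m,e_{g_m})$ converges in $L^\infty_x(L^2_v)\times L^\infty_x$, locally uniformly in time. This is enough to pass to the limit in \eqref{eq}. The limit $g_T$ satisfies $M+g_T\ge0$ and, by weak lower semicontinuity, $\|g_T\|_{\CX(\R)}\le C_0\delta$.

The argument leading to \eqref{cauchy} applies to any two solutions on $\R$ of norm at most $C_0\delta_1$. Letting $m\to\infty$ shows that they coincide. In particular $g_T(\cdot+T)=g_T$ for every period $T$ of $E$.

For \eqref{decay}, take $\eps=C_2\delta/2$, with $C_2$ so large that Theorem \ref{Th2} applies to $g$ and $g_T$, and with $\delta_1$ so small that $\eps\le\frac14$. By Bernstein's inequality, the last factor in \eqref{decay} controls $\|h(0)\|_{\CE^{s_p,N-1}}$. For $s_p<s\le\frac32-2\eps$, we interpolate $\dot H^s$ between $\dot B^{s_p}_{2,\infty}$ and $\dot B^{3/2-\eps}_{2,\infty}$ and use \eqref{stab}. For larger $s$ we use $\dot H^{3/2-2\eps}\cap\dot H^{N-1}\subset\dot H^s$.
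\end{proof}

\section{Optimality of the decay estimates}\label{sec6}
This section proves Theorem \ref{Th4}. Constants may now depend on $s_0$, but not on $\delta$ unless this is indicated. Here $a=\frac32-s_0\in(\frac32,3]$. Take a radial $\psi\in C_c^\infty(\{|v|<1\})$ with $\int v_1^2\psi\dd v=1$, and set
\[
h_0=\varphi_0(x)\,v_1\psi(v),\qquad\widehat{\varphi_0}(\xi)=|\xi|^{a-3}e^{-|\xi|^2} .
\]
Then $h_0\in\CE^{s_0,N}\cap\CE^{1/2,N}$, $\rho_{h_0}=0$ and $b_{h_0}=\varphi_0\be$. Theorem \ref{Th3} with $N+1$ in place of $N$ shows that $|g_{\rm s}|\ls\delta$ for $|v|\le1$. So $M+g_{\rm s}+\zeta h_0\ge0$ for small $\delta$.

We use situation (II) with $g^{(1)}=g$ and $g^{(2)}=g_{\rm s}$. The bounds \eqref{X} and Lemma \ref{low} hold with $X,X_0\ls\zeta$, both for the exponent $\frac14$ and for
\[
\eps=\tfrac14C_3\delta\le\tfrac18,
\]
where $C_3$ is a large constant.

\subsection{The equation for the momentum}
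Use the admissible weight with exponent $k-3$ in case (P), and $M$ in case (G). By \eqref{coer} and the Lax-Milgram theorem, $\CL$ is an isomorphism between the subspaces $\{\bP f=0\}$ of $\mathsf H_+$ and $\mathsf H_-$. With $\mathsf A$ from \eqref{AB}, put $\Theta(f)=-\mathsf A(\CL^{-1}\Pp f)$. In terms of the weight $\mu_1$,
\[
\Theta(\CL f)=-\mathsf A(f),\qquad|\Theta(f)|\ls|f|_-,\qquad|\Theta(v_if)|\ls|f|_+ .
\]
By $O(3)$ invariance, $\Theta(v\cdot\nabla_x\bP h)=\varkappa(\nabla b+\nabla b^{\top}-\frac23(\nabla\cdot b){\rm Id})$. The viscosity $\varkappa$ is positive because $-\CL^{-1}$ is positive on $L^2(M^{-1})$.

For collision invariants $p,p'$, differentiating $Q(Me^{rp+r'p'},Me^{rp+r'p'})=0$ in $r$ and $r'$ gives $Q(pM,p'M)+Q(p'M,pM)=-\CL(pp'M)$. Hence
\begin{equation}\label{conv}
\Theta\big(Q(\bP f,\bP g)+Q(\bP g,\bP f)\big)=b_f\otimes b_g+b_g\otimes b_f-\tfrac23(b_f\cdot b_g){\rm Id} .
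\end{equation}
Applying $\Theta$ to \eqref{heq} gives $\mathsf A(h)=-\Theta(\partial_th+v\cdot\nabla_xh-S)$. Inserting this into \eqref{bal}, we obtain
\begin{equation}\label{NS}
\partial_t\big(b_\perp-\mathbb P\nabla\cdot\Theta(h)\big)-\varkappa\Delta b_\perp=\mathbb P[(\iota+\rho)E]+\mathbb P\nabla\cdot\big[\sigma-\Theta(S)+\Theta(v\cdot\nabla_x\Pp h)\big].
\end{equation}

\medskip\noindent\textbf{Step 1. The stationary solution.}
The balance laws for $g_{\rm s}$ are $\nabla\cdot b_{\rm s}=0$ and $(1+\rho_{\rm s})(E+e_{\rm s})=\nabla\cdot\Pi_{\rm s}$. The second shows that $e_{\rm s}\in L^2$.

Use \eqref{NS} in situation (I) with $h=g_{\rm s}$. For $j\le0$ we have $\|\rho_{\rm s}E\|_{(j)}\ls\delta^28^j$. Letting $t\to\infty$ in \eqref{S1} and \eqref{sz} gives $\|\sigma-\Theta(S)\|_{(j)}\ls\delta^24^j$. The last term of \eqref{NS} consists of second derivatives of $L^2$ functions, and the high frequencies of $b_{\rm s}$ are in $L^2$. Therefore
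\begin{equation}\label{bs}
b_{\rm s}=\delta V_0+V_1+V_2,\qquad\widehat{V_0}=\frac{i\xi_1}{\varkappa|\xi|^3}\Big(\be-\frac{\xi_1\xi}{|\xi|^2}\Big),\qquad\|V_1\|_{(j)}\ls\delta^22^j,\qquad V_2\in L^2 .
\end{equation}
The field $V_0$ is divergence-free and homogeneous of degree $-1$.

\medskip\noindent\textbf{Step 2. Comparison with the heat flow.}
Return to $h=g-g_{\rm s}$, and take the envelope $m_j$ with exponent $\frac14$. Regard \eqref{NS} as a heat equation for $b_\perp-\mathbb P\nabla\cdot\Theta(h)$. By \eqref{endpt}, \eqref{S1}, \eqref{sz} and Lemma \ref{low}, its source is $O(\zeta(\delta+2^j)\omega_jm_j)$ in $\tn\cdot^-_{(j)}$. Lemma \ref{env} gives
\begin{equation}\label{cmp}
\|b_\perp(t)-e^{\varkappa t\Delta}b_\perp(0)\|_{(j)}\ls\zeta(\delta+2^j)m_j(t),\qquad j\le0 .
\end{equation}

\medskip\noindent\textbf{Step 3. Averaging in time.}
Let $\tau$ be large, and from now on write $\la=\tau^{-1/2}$. Fix $0\le\chi\in C_c^\infty(1,2)$ with $\int\chi=1$, and put
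\[
\Av f=\frac1{\zeta\la^a}\int\chi\Big(\frac t\tau\Big)f(t)\frac{{\rm d}t}\tau,\qquad\bu=\Av b_\perp,\qquad p_j=\|\bu\|_{(j)} .
\]
A time derivative under $\Av$ yields a factor $\la^2$. By \eqref{Sig},
\begin{equation}\label{pj}
p_j\ls\min\{(2^j/\la)^a,(2^j/\la)^{1/4}\}.
\end{equation}
Let $\CQ(V,\bu)=-\varkappa^{-1}(-\Delta)^{-1}\mathbb P\nabla\cdot(V\otimes\bu+\bu\otimes V)$. We claim that, for $2^j\ge\la$,
\begin{equation}\label{stat}
\|\bu-\CQ(\delta V_0+V_1,\bu)\|_{(j)}\le r_j:=C(2^{-j}\la)^{7/4}+C_\delta2^{j/2}\la^{-\eps} .
\end{equation}

To see this, note that for $\tau\le t\le2\tau$, \eqref{X}, Lemma \ref{low} and Bernstein's inequality give
\begin{equation}\label{sizes}
\Sigma+\CU_4+\tn{(\Pp h,\nabla_xh)}_{L^4}\le C_\delta\zeta\la^{a-\eps},\qquad\tn{(h,e)}_{L^4}+\tn{\nabla_vh}^-_{L^4}\ls\zeta\la^{a-3/4} .
\end{equation}
By \eqref{bal}, $b_\parallel=-\partial_te$ and $e=\partial_tb+\nabla\cdot\Pi-\rho G-\rho_{\rm s}e$. So $\|\Av(b_\parallel,e)\|_{L^4}\le C_\delta\la^{-\eps}$.

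Call a term \emph{negligible} if its image under $\Av$ is at most $C_\delta\la^{-\eps}$ in $L^2_x(\mathsf H_-)$. The following terms are negligible.
\begin{itemize}
\item Those quadratic in $(h,e)$. They are $O(\zeta\la^{a-3/2})$ by \eqref{sizes}.
\item $(E+e_{\rm s})\cdot\nabla_vh$ and $e_{\rm s}\otimes e$, by \eqref{dprime}, \eqref{split} and $E,e_{\rm s}\in L^2\cap L^4$.
\item $V_2\otimes b_\perp$ and the collision terms containing $\Pp g_{\rm s}$, by an $L^2\times L^\infty$ bound.
\item $e\cdot\nabla_vg_{\rm s}$, $b_{\rm s}\otimes b_\parallel$ and the collision terms of $\bP g_{\rm s}$ with $\Pp h$, by an $L^4\times L^4$ bound. Here we use that $g_{\rm s}$ does not depend on $t$.
\end{itemize}
By \eqref{conv}, it follows that $\Theta(S)-\sigma$ equals $V\otimes b_\perp+b_\perp\otimes V$, where $V=\delta V_0+V_1$, up to a multiple of ${\rm Id}$ and negligible terms.

Now apply $\Av$ and $(-\varkappa\Delta)^{-1}$ to \eqref{NS}. The multiple of ${\rm Id}$ is annihilated by $\mathbb P\nabla\cdot$, and the negligible terms give the second part of $r_j$. The same part bounds the contribution of $\rho E$, whose average is $O_\delta(\la^{-\eps})$ in $\dot B^{-3/2}_{2,\infty}\cap L^2$. For $j\le0$ the time derivative contributes $C\la^24^{-j}(2^j/\la)^{1/4}$, and for $j>0$ it is covered by the second part of $r_j$. This proves \eqref{stat}.

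\subsection{Growth across dyadic scales}
The force and the datum are invariant under the rotation by $\pi$ about the $x_1$-axis. By uniqueness so is the solution, and hence each $\De_l\bu(0)$ is parallel to $\be$. Put
\[
y_j=\sum_{l\le j}\De_l\bu(0)\cdot\be,\qquad A_j=\sum_{l\le j}p_l,\qquad B_j=\sum_l2^{-\frac34|j-l|}p_l .
\]
These are finite by \eqref{pj}, and $|y_j|\ls A_j$.

\medskip\noindent\textbf{Step 4. A recursion.}
We have $\CQ(V_0,\be)=-\varkappa^{-1}(-\Delta)^{-1}\partial_1V_0$ at non-zero frequencies. By homogeneity, $\|\CQ(V_0,\be)\|_{(j)}$ does not depend on $j$, and
\[
\De_j\CQ(V_0,\be)(0)\cdot\be=\Lambda:=\frac1{(2\pi)^3\varkappa^2}\int\varphi(\xi)\frac{\xi_1^2(\xi_2^2+\xi_3^2)}{|\xi|^7}\dd\xi>0 .
\]
Moreover,
\begin{equation}\label{loc}
\|\CQ(V_0,\bu-y_{j-1}\be)\|_{(j)}\ls\sum_l2^{-|j-l|}p_l .
\end{equation}
Indeed, $\bu-y_{j-1}\be=\sum_{l<j}(\De_l\bu-\De_l\bu(0))+\sum_{l\ge j}\De_l\bu$. The terms with $l\ge j-4$ are bounded as in Lemma \ref{prod}(i). For $l\le j-5$, only the blocks $\De_iV_0$ with $|i-j|\le2$ contribute. For these we use $|\De_l\bu(x)-\De_l\bu(0)|\ls2^l|x|p_l$ and $\||x|\De_iV_0\|_{L^2}=C2^{-3i/2}$.

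By \eqref{stat}, \eqref{loc} and Lemma \ref{prod}(i) for $V_1$, we have for $2^j\ge\la$
\begin{equation}\label{rec0}
\|\bu-\delta y_{j-1}\CQ(V_0,\be)\|_{(j)}\ls\delta\sum_l2^{-|j-l|}p_l+\delta^2A_{j-1}+r_j .
\end{equation}
Let $\mathsf K\ge2$ be a large number, and choose integers $j_1<J$ with $2^{j_1}\sim\mathsf K\la$ and $2^J\sim\la^{4\eps}$. For $l>j_1$, \eqref{rec0} gives $p_l\ls\delta A_{l-1}+\delta\sum_i2^{-|l-i|}p_i+r_l$. Multiply by $2^{-\frac34|j-l|}$ and sum in $l$, using $A_{l-1}\le A_{j-1}+\sum_{j\le i<l}p_i$. After absorbing a term $C\delta B_j$, we get
\[
B_j\ls\delta A_{j-1}+\tilde r_j,\qquad\tilde r_j=\sum_{l>j_1}2^{-\frac34|j-l|}r_l+\sum_{l\le j_1}2^{-\frac34|j-l|}p_l .
\]
Insert this into \eqref{rec0}. For $j_1<j\le J$ we obtain
\begin{equation}\label{rec}
\begin{aligned}
y_j-y_{j-1}&\ge\Lambda\delta y_{j-1}-C'\delta^2A_{j-1}-\varrho_j,\\
A_j-A_{j-1}&\le C'\delta|y_{j-1}|+C'\delta^2A_{j-1}+\varrho_j,
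\end{aligned}
\end{equation}
where $\varrho_j=C(r_j+\delta\tilde r_j)$. Since $A_{j_1}\ls\mathsf K^{1/4}$ by \eqref{pj},
\begin{equation}\label{err}
\sum_{j_1<j\le J}\varrho_j\le C(\mathsf K^{-7/4}+\delta\mathsf K^{1/4})+C_\delta\la^\eps .
\end{equation}

\medskip\noindent\textbf{Step 5. The starting value.}
The first component of $\Av(e^{\varkappa t\Delta}b_\perp(0))$ has a non-negative Fourier transform, which is $\gtrsim\la^{-3}(1-\xi_1^2/|\xi|^2)$ for $|\xi|\sim\la$. With \eqref{cmp}, this gives a constant $y_*>0$, independent of $\mathsf K$, $\delta$ and $\tau$, such that
\[
y_{j_1}\ge3y_*-C(\delta+\mathsf K\la)\mathsf K^{1/4} .
\]
For small $\delta$ and large $\tau$, it also gives
\begin{equation}\label{first}
p_{j_0}\gtrsim1\quad\text{for the integer $j_0$ with }\la\le2^{j_0}<2\la .
\end{equation}
Choose first $\mathsf K$ large, then $\delta$ small, and then $\tau$ large, so that $y_{j_1}\ge2y_*$ and the sum in \eqref{err} is at most $y_*$.

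\medskip\noindent\textbf{Step 6. An invariant cone.}
Put $\tilde y_j=y_j-\sum_{j<l\le J}\varrho_l$ and $\tilde A_j=A_j+\sum_{j<l\le J}\varrho_l$. Then $\tilde y_{j_1}\ge y_*$, and $\tilde A_{j_1}\le L\tilde y_{j_1}$ for some $L\ge4C'/\Lambda$ which does not depend on $\delta$ or $\tau$. Decrease $\delta$ so that $L\delta\le\min\{1,\Lambda/(2C')\}$.

Suppose that $\tilde A_{j-1}\le L\tilde y_{j-1}$. Then $0\le A_{j-1}\le Ly_{j-1}$, and \eqref{rec} gives
\[
\tilde y_j-\tilde y_{j-1}\ge\tfrac12\Lambda\delta y_{j-1},\qquad\tilde A_j-\tilde A_{j-1}\le2C'\delta y_{j-1}\le L(\tilde y_j-\tilde y_{j-1}).
\]
So $\tilde A_j\le L\tilde y_j$, and by induction these inequalities hold for all $j_1<j\le J$. With $c_3=\Lambda/2$, we conclude that
\[
y_{J-1}\ge y_*(1+c_3\delta)^{J-1-j_1}\gtrsim(2^J/\la)^{c_3\delta} .
\]
The right side tends to infinity with $\tau$. Hence, for large $\tau$,
\begin{equation}\label{last}
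p_J\gtrsim y_J-y_{J-1}\ge c_3\delta y_{J-1}-y_*\gtrsim\delta\,(2^J/\la)^{c_3\delta} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th4}]
For every $j$ we have $\sup_{\tau\le t\le2\tau}\|b(t)\|_{\dot B^s_{2,\infty}}\ge\zeta\la^a2^{j(s-3/2)}p_j$. By \eqref{first}, this supremum is $\gtrsim\zeta\la^{s-s_0}$. By \eqref{last} and $2^J\sim\la^{C_3\delta}$, it is also $\gtrsim\zeta\delta\la^{s_*-s_0+C_3\delta(s-s_*)}$. Together these two bounds give \eqref{lower}.
\end{proof}

\appendix
\section{Analytic tools}\label{app}

We prove Lemma \ref{coll}, writing $|\cdot|_r$ for the unweighted $L^r_v$ norm. We use two classical facts \cite{Grad,CIP}. The operator $K$ is compact and self-adjoint on $L^2(M^{-1})$, and there is $\la_0\in(0,1]$ such that
\begin{equation}\label{gap}
-\int(\CL f)f\,M^{-1}\dd v\ge\la_0\int\nu\,|\Pp f|^2M^{-1}\dd v .
\end{equation}
These give \eqref{coer} in case (G). In both cases \eqref{orth} follows from the Cauchy-Schwarz inequality and $(\mu-M)^2/\mu\le\eta\pi$.

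\medskip\noindent\textbf{Step 1. The gain term.}
Since $q(z)\le C|z|$, we have $|Q^+(f,g)|\ls Q_0^+(|f|,|g|)$. Here $Q_0^+$ is the symmetric operator given by
\[
\int Q_0^+(f,g)\psi\dd v=\iiint f(v)g(v_*)|v-v_*|^\gamma\psi(v')\dd\sigma\dd v\dd v_*,\qquad v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma .
\]
Fix $v_*$ and let $r=|v'-v_*|/|v-v_*|\in[0,1]$. The image of ${\rm d}\sigma$ under $r$ is $8\pi r\,{\rm d}r$. For fixed $r$, averaging $\psi(v')$ over the remaining angle defines an operator on $L^2_v$ of norm at most $r^{-3/2}$, by Jensen's inequality, rotation invariance and scaling; compare \cite{ACG}. Hence, for $m\ge0$,
\begin{equation}\label{avg}
\iint r^m|f(v)||\psi(v')|\dd\sigma\dd v\le\frac C{m+1}|f|_2|\psi|_2 .
\end{equation}
Now $\langle v'\rangle\le r\jv+2\langle v_*\rangle$, so $\langle v'\rangle^m\le2r^m\jv^m+C_m\langle v_*\rangle^m$. Also $|v-v_*|\le\jv\langle v_*\rangle$. Estimating the loss part of $K$ directly, we obtain
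\[
|\jv^mKf|_2\le\frac C{m+1}|\jv^{m+\gamma}f|_2+C_m|\jv^3f|_2,
\]
with $C$ independent of $m$. Thus, for $\ell\ge8$, the operator $T_R=\nu^{-1/2}K\mathbf 1_{|v|>R}\,\nu^{-1/2}$ has norm at most $C/\ell+C_\ell\langle R\rangle^{3-\ell}$ on $L^2(\jv^{2\ell})$. Its norm on $L^2(M^{-1})$ tends to zero as $R\to\infty$, by compactness.

\medskip\noindent\textbf{Step 2. Sums of weights.}
Suppose that an operator $T$ has norm at most $\kappa$ on each space $L^2(1/\mu_{(i)})$. Then it has norm at most $\kappa$ on $L^2(1/\mu)$, where $\mu=\sum_i\mu_{(i)}$. Indeed, with $f_i=f\mu_{(i)}/\mu$,
\[
\int\frac{|Tf|^2}\mu\le\sum_i\int\frac{|Tf_i|^2}{\mu_{(i)}}\le\kappa^2\sum_i\int\frac{|f_i|^2}{\mu_{(i)}}=\kappa^2\int\frac{|f|^2}\mu .
\]
Applied to $T_0$, this gives $|\CL f|_-\ls|f|_+$. Given a small $\kappa$, depending only on $\la_0$, choose $k_0$ and then $R$ so that $T_R$ has norm at most $\kappa$ for all admissible $\mu$ and all $\eta$. This gives the bound on $K$ in \eqref{coer}.

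\medskip\noindent\textbf{Step 3. Coercivity.}
Let $f$ be real with $\bP f=0$. Split $f=f_1+f_2$, where $f_1=\mathbf 1_{|v|\le R}f$. Then
\[
\langle-\CL f,f\rangle=\langle-\CL f_1,f_1\rangle+|f_2|_+^2-\langle Kf_2,f\rangle-\langle Kf_1,f_2\rangle .
\]
The third term is at most $\kappa|f|_+^2$ in absolute value. As $\eta\to0$, $\mu/M\to1$ uniformly on $|v|\le R$. Since $\mu\ge M$ and the adjoint of $T_R$ is small on $L^2(M^{-1})$, the fourth term is at most $2\kappa|f|_+^2$ in absolute value for small $\eta$. By \eqref{gap}, the first term is at least $\la_0|\Pp f_1|_+^2-\kappa|f|_+^2$ for small $\eta$. Finally, $|\bP f_1|_+=|\bP f_2|_+\le\kappa|f|_+$ if $R$ is large, uniformly in $\eta\le1$. Altogether $\langle-\CL f,f\rangle\ge(\frac12\la_0-5\kappa)|f|_+^2$, which completes the proof of \eqref{coer}.

\medskip\noindent\textbf{Step 4. The bilinear estimates.}
In case (P) we have $\mu\sim\pi$. The function $\mathsf w=\pi^{-1/2}\jv^{-\gamma/2}$ is radially increasing, and $\mathsf w(2v)\ls\mathsf w(v)$. Since $|v'|$ and $|v-v_*|$ are at most $2\max\{|v|,|v_*|\}$,
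\[
\mathsf w(v')|v-v_*|^\gamma\ls\mathsf w(v)\jv^\gamma+\mathsf w(v_*)\langle v_*\rangle^\gamma .
\]
By \eqref{avg} with $m=0$ and the symmetry of $Q_0^+$, we get $|Q^+(f,g)|_-\ls|f|_+|g|_1+|f|_1|g|_+$. The loss term is bounded by $C|f|_+|\jv^\gamma g|_1$. This proves \eqref{bil} for $\beta=0$. Since $Q$ commutes with translations in $v$, the Leibniz rule gives \eqref{bil} and \eqref{comm}.

In case (G), write $f=\sqrt M\tilde f$ and $g=\sqrt M\tilde g$, and let $B$ be the collision kernel. Then
\[
M^{-1/2}Q(f,g)=\iint B\sqrt{M(v_*)}\,\big(\tilde f(v')\tilde g(v_*')-\tilde f(v)\tilde g(v_*)\big)\dd\omega\dd v_* .
\]
As in \cite{Guo}, take $v-v_*$ as the variable of integration. A derivative $\partial_v$ then falls on $\tilde f$, on $\tilde g$, or on $\sqrt{M(v_*)}$. For any $\beta_0$ we have $\iint B|\partial^{\beta_0}\sqrt M(v_*)|^2\dd\omega\dd v_*\ls\nu$. The Cauchy-Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$ now give \eqref{bil}. In $\D^\beta\CL f$, the terms with all derivatives on $\tilde f$ form $\CL\D^\beta f$, and the other terms give \eqref{comm}. \qed

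\end{document}
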